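\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\one}{\mathbf{1}}
\newcommand{\Aloc}{\mathcal{A}_{\mathrm{loc}}}
\newcommand{\Ph}{\mathcal{P}_h}
\newcommand{\CD}{C_{\mathrm{D}}}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\title{When the Muckenhoupt condition suffices for the maximal operator on~$L^{p(\cdot)}$:
a classification of spaces of homogeneous type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

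\begin{abstract}
\noindent
We determine all spaces of homogeneous type on which the variable Muckenhoupt condition
implies that the Hardy--Littlewood maximal operator is bounded on~$L^{p(\cdot)}$. For
exponents with $1<p_-\le p_+<\infty$, this happens exactly when the points of mass at
most~$t$ have total measure at most~$t^{1+o(1)}$. Admitting $p_+=\infty$ leads to a strictly
smaller class of spaces, described by a packing condition. The same class governs the
weak-type inequality at $p_-=1$. On~$\mathbb{R}^n$, our general theorem gives the exact
scale on which an exponent must oscillate slowly for the Muckenhoupt condition to
suffice. This scale is $|x|^{1-o(1)}$ for bounded exponents and
$|x|\exp(-C\sqrt{\log|x|\,\log\log|x|})$ for unbounded ones.

\medskip\noindent
\textbf{MSC~2020:} 42B25, 46E30, 30L99.
\end{abstract}

\section{Introduction}
On a space of homogeneous type $(\Omega,d,\mu)$, consider the Hardy--Littlewood maximal
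operator
\[
Mf(x):=\sup_{B\ni x}\frac1{\mu(B)}\int_B|f|\,d\mu .
\]
If $M$ is bounded on the variable Lebesgue space $L^{p(\cdot)}$, then the exponent
satisfies the \emph{Muckenhoupt condition}
\begin{equation}\label{eq:Muck}
\sup_B\frac{\|\one_B\|_{p(\cdot)}\|\one_B\|_{p'(\cdot)}}{\mu(B)}<\infty,
\end{equation}
written $p(\cdot)\in\Aloc$. This paper determines when the converse holds.

On $\mathbb{R}^n$ the converse is false, as Kopaliani~\cite{K08} showed. For
$1<p_-\le p_+<\infty$, it becomes true if the exponent is constant outside a
ball~\cite{K07,L10} or satisfies Nekvinda's decay condition~\cite[Theorem~4.52]{CUF13}.
Adamadze, Diening, and Kopaliani~\cite{ADK} extended the latter result to $p_+=\infty$.
Shalukhina~\cite[Theorem~1.2]{S} carried it over to spaces of homogeneous type and proved
that on \emph{bounded} spaces, \eqref{eq:Muck} and $p_->1$ are enough. Criteria for an
individual exponent, in the range $1<p_-\le p_+<\infty$, are due to Diening~\cite{D05}
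(see~\cite{S2} for spaces of homogeneous type), Lerner~\cite{L23,L26a,L26b}, and
Gon\c{c}alves, Oikari, and Roberts~\cite{GOR}. In general, each of them demands more
than~\eqref{eq:Muck}.

Kopaliani, Shalukhina, and Tephnadze asked whether \eqref{eq:Muck} is insufficient on
every unbounded space. In~\cite[Section~8]{S}, this was disproved by one atomic example,
for exponents with $1<p_-\le p_+<\infty$. The example leaves open which spaces have this
property, whether a non-atomic space can have it, and what happens at the endpoints. Our
first result answers all three questions.

Call a set \emph{$s$-separated} if no ball of measure at most~$s$ contains two of its
points. We say that $M$ is of \emph{weak type} on $L^{p(\cdot)}$ if
$\|\tau\one_{\{Mf>\tau\}}\|_{p(\cdot)}\le C\|f\|_{p(\cdot)}$ for all~$f$ and $\tau>0$.

\begin{theorem}[Classification of spaces]\label{th:spaces}
Let $(\Omega,d,\mu)$ be an unbounded space of homogeneous type with a Borel-semiregular
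measure. Put $\Omega_t:=\{x:\mu(\{x\})\le t\}$, and let $N(t,s)$ be the supremum of the
cardinalities of $s$-separated subsets of~$\Omega_t$.
\begin{enumerate}
\item[\textnormal{(a)}] $M$ is bounded on $L^{p(\cdot)}$ for every $p(\cdot)\in\Aloc$ with
$1<p_-\le p_+<\infty$ \emph{if and only if}
\begin{equation}\tag{G1}\label{G1}
\mu(\Omega_t)=O(t^{1+\varepsilon})\quad\text{as }t\to\infty,
\text{ for every }\varepsilon>0.
\end{equation}
\item[\textnormal{(b)}] $M$ is bounded on $L^{p(\cdot)}$ for every $p(\cdot)\in\Aloc$ with
$p_->1$ \emph{if and only if} there are $K,t_0>1$ such that
\begin{equation}\tag{G2}\label{G2}
N(t,t^{1+\eta})\le(\log t)^{K/\eta}
\quad\text{for all }t\ge t_0\text{ and }0<\eta\le1.
\end{equation}
\item[\textnormal{(c)}] $M$ is of weak type on $L^{p(\cdot)}$ for every $p(\cdot)\in\Aloc$
\emph{if and only if} \eqref{G2} holds. The same is true if only exponents with
$p_+<\infty$ are considered.
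\end{enumerate}
\end{theorem}

In particular, the Muckenhoupt condition is insufficient on \emph{every} unbounded
non-atomic space. Condition~\eqref{G2} is strictly stronger than~\eqref{G1}, by
Example~\ref{ex:b}. Hence there are spaces on which \eqref{eq:Muck} suffices for all
bounded exponents with $p_->1$, but not at $p_+=\infty$. The passage to that endpoint by
approximation, which succeeds in~\cite{ADK,S}, cannot work on such spaces.

The masses of the atoms matter only because they give a scale below which an exponent
cannot oscillate. Such a scale can also be prescribed, and this yields a sharp Euclidean
result.

\begin{theorem}[Sharp scales in $\mathbb{R}^n$]\label{th:Rn}
Let $\phi:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\phi(t)\le t/2$ and
$\phi(2t)\le C\phi(t)$. Consider the exponents $p(\cdot)\in\Aloc(\mathbb{R}^n)$ such that,
for some~$L$,
\begin{equation}\label{eq:slow}
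\bigg|\frac1{p(x)}-\frac1{p(y)}\bigg|\le\frac{L}{\log(e+\phi(|x|))}
\quad\text{whenever }|x-y|<\phi(|x|).
\end{equation}
\begin{enumerate}
\item[\textnormal{(a)}] $M$ is bounded on $L^{p(\cdot)}$ for all such exponents with
$1<p_-\le p_+<\infty$ \emph{if and only if} $\log\phi(t)/\log t\to1$ as $t\to\infty$.
\item[\textnormal{(b)}] $M$ is bounded on $L^{p(\cdot)}$ for all such exponents with $p_->1$
\emph{if and only if}
\[
\phi(t)\ge t\exp\big(-C\sqrt{\log t\,\log\log t}\,\big)
\quad\text{for some $C$ and all large }t.
\]
\end{enumerate}
\end{theorem}
Logarithmic decay of $1/p(\cdot)$ at infinity implies \eqref{eq:slow} with $\phi(t)=t/2$.
Condition~\eqref{eq:slow} itself requires neither continuity nor a limit at infinity.

Both theorems follow from Theorem~\ref{th:main}. The Muckenhoupt condition controls
averages on a cube for functions of modular about~$1$. The task is to reach smaller values
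of the modular, down to a threshold that is summable over the cubes. This point of view
goes back to Diening~\cite{D05} and is used in~\cite{S2,GOR,L26b}. We gain the extra range
from a Coifman--Fefferman argument~\cite{CF74} on the top part of the dyadic tree, while
the remaining part is handled by counting. The gain is exponentially small in the local
size of the exponent, and this produces the logarithm in~\eqref{G2}. Our treatment of cubes
of small measure follows Lerner~\cite{L10}. The counterexamples develop the idea of
sparsely placed bumps in~\cite{K08} and~\cite[Theorem~5.3.4]{DHHR11}.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:scale} states the general
theorem. Section~\ref{sec:self} contains the self-improvement estimates. Sufficiency is
proved in Section~\ref{sec:suff} and necessity in Section~\ref{sec:nec}.
Section~\ref{sec:ex} deduces the two theorems above and gives examples.

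\section{Variable Exponents, Dyadic Cubes, and the Measure Distance}\label{sec:prelim}
Throughout, $d$ is a quasi-metric on~$\Omega$, and balls are measurable with
$0<\mu(B(x,2R))\le C_\mu\,\mu(B(x,R))<\infty$. The space is \emph{unbounded}, so
$\mu(\Omega)=\infty$. The measure is \emph{Borel-semiregular}: every set of finite measure
differs from a Borel set by a null set. We write $\av{f}_E$ for the average of~$f$
over~$E$. The letters $c$ and $C$ denote positive constants that may change from line to
line.

An exponent is a measurable function $p(\cdot):\Omega\to[1,\infty]$, with essential bounds
$p_-$, $p_+$ and conjugate $p'(\cdot)$. We put
\[
\varrho_{p(\cdot)}(f):=\int_\Omega|f|^{p}\,d\mu,\qquad
\|f\|_{p(\cdot)}:=\inf\{\lambda>0:\varrho_{p(\cdot)}(f/\lambda)\le1\}.
\]
Here $t^\infty=0$ for $t\le1$ and $t^\infty=\infty$ for $t>1$; also $0^0=1$. We use the
unit ball property, the Fatou property, and the two inequalities
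\[
\int_\Omega|fg|\,d\mu\le2\|f\|_{p(\cdot)}\|g\|_{p'(\cdot)},\qquad
\|f\|_{p(\cdot)}\le2\sup_{\|g\|_{p'(\cdot)}\le1}\int_\Omega|fg|\,d\mu;
\]
see~\cite[Chapter~3]{DHHR11}. Directly from the definition,
\begin{equation}\label{eq:elem}
\|\one_E\|_{p(\cdot)}\le\sup_E\mu(E)^{1/p},
\qquad
\|f\one_E\|_{p(\cdot)}\le\sup_E\Gamma^{1/p}
\ \text{ if }\varrho_{p(\cdot)}(f\one_E)\le\Gamma\text{ and }\Gamma\ge1.
\end{equation}

We need the dyadic grids of Hyt\"onen and Kairema~\cite{HK12}; see also
\cite[Section~3]{S}. Cubes that coincide as sets are identified.

\begin{theorem}[Dyadic cubes]\label{th:HK}
There are finitely many countable families $\mathscr{D}$ of cubes such that
$Mf\le C\sum_{\mathscr{D}}M^{\mathscr{D}}f$, where
$M^{\mathscr{D}}f:=\sup_{Q\in\mathscr{D}}\av{|f|}_Q\one_Q$. For some $\CD\ge2$, each family
has the following properties.
\begin{enumerate}
\item[\textnormal{(a)}] Two cubes are nested or disjoint. Each cube $Q$ contains a ball and
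lies in a ball of measure at most $\CD\,\mu(Q)$.
\item[\textnormal{(b)}] Each cube $Q$ has a \emph{parent} $\widehat Q$, the smallest cube
strictly containing it, and
\[
(1+1/\CD)\,\mu(Q)\le\mu(\widehat Q)\le\CD\,\mu(Q).
\]
\item[\textnormal{(c)}] Every atom is a cube, and every other point lies in cubes of
arbitrarily small measure. The averages of $f\in L^1_{\mathrm{loc}}$ over the cubes
shrinking to~$x$ tend to $f(x)$ almost everywhere.
\end{enumerate}
\end{theorem}
The lower bound in~(b) holds because $\widehat Q$ has a second child. It forces the chain
of cubes shrinking to an atom to be finite, which gives the first claim in~(c). By~(a),
condition~\eqref{eq:Muck} also holds with cubes in place of balls. A family $\mathcal{S}$
of cubes is \emph{sparse} if there are pairwise disjoint sets $E_Q\subseteq Q$,
$Q\in\mathcal{S}$, with $\mu(E_Q)\ge\mu(Q)/2$.

The next lemma is due to Mac\'ias and Segovia~\cite{MS79}. For $x\ne y$, put
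\[
V(x,y):=\inf\{\mu(B):x,y\in B\}.
\]

\begin{lemma}[Measure distance]\label{le:MS}
There are $\beta\in(0,1]$ and a function $\Delta$ on $\Omega\times\Omega$ such that
$\Delta^\beta$ is a metric and $\Delta(x,y)\approx V(x,y)$ for $x\ne y$. Each
$\Delta(x,\cdot)$ is continuous. With $U(x,s):=\{y:\Delta(x,y)<s\}$, we have:
\begin{enumerate}
\item[\textnormal{(a)}] if $s>\mu(\{x\})$, then some ball centered at~$x$ has measure
between $s/C_\mu$ and~$s$;
\item[\textnormal{(b)}] $\mu(U(x,s))\ge cs$, and $U(x,s)$ lies in a ball centered at~$x$ of
measure at most $C(s+\mu(\{x\}))$.
\end{enumerate}
\end{lemma}
\begin{proof}
By doubling, $V(x,y)\approx\mu(B(x,2d(x,y)))$, and $V$ is a quasi-metric if we set
$V(x,x)=0$. Every quasi-metric is equivalent to a power of a metric~\cite{MS79}, which
gives~$\Delta$. Continuity holds because atoms are isolated, while $V(x,y)\to0$ as $y\to x$
at all other points. Claim~(a) follows from doubling.

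The lower bound in~(b) is trivial if $\mu(\{x\})\ge cs$. Otherwise it follows from~(a),
because a ball of measure at most $cs$ containing~$x$ lies in $U(x,s)$. Finally, the
concentric balls $B(x,2d(x,y))$, with $y\in U(x,s)\setminus\{x\}$, have measure at
most~$Cs$, and so does their union. If there is no such~$y$, use~(a).
\end{proof}

\section{Scale Functions and the General Theorem}\label{sec:scale}
\begin{definition}
Let $h:\Omega\to[0,\infty)$ be measurable, with $h(x)\ge\mu(\{x\})$. A point $y$ is
\emph{close to}~$x$ if both lie in a ball of measure less than $h(x)$. We call $h$ a
\emph{scale function} if $h(x)\le C_h\,h(y)$ whenever $y$ is close to~$x$. The class~$\Ph$
consists of the exponents such that, for some~$L$,
\[
\bigg|\frac1{p(x)}-\frac1{p(y)}\bigg|\le\frac{L}{\log(e+h(x))}
\quad\text{whenever $y$ is close to }x.
\]
\end{definition}
The class $\Ph\cap\Aloc$ is invariant under conjugation. From now on $h$ is a fixed scale
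function, and we redefine
\[
\Omega_t:=\{x\in\Omega:h(x)\le t\}.
\]
The number $N(t,s)$ and conditions \eqref{G1} and \eqref{G2} refer to these sets.

\begin{theorem}[General theorem]\label{th:main}
\leavevmode
\begin{enumerate}
\item[\textnormal{(a)}] Condition~\eqref{G1} holds if and only if $M$ is bounded on
$L^{p(\cdot)}$ for all $p(\cdot)\in\Ph\cap\Aloc$ with $1<p_-\le p_+<\infty$.
\item[\textnormal{(b)}] Condition~\eqref{G2} is equivalent to each of the following:
\begin{enumerate}
\item[\textnormal{(i)}] $M$ is bounded on $L^{p(\cdot)}$ for all $p(\cdot)\in\Ph\cap\Aloc$
with $p_->1$;
\item[\textnormal{(ii)}] $M$ is of weak type for all $p(\cdot)\in\Ph\cap\Aloc$;
\item[\textnormal{(iii)}] $M$ is of weak type for all $p(\cdot)\in\Ph\cap\Aloc$ with
$p_+<\infty$.
\end{enumerate}
\end{enumerate}
\end{theorem}

We first record what the two geometric conditions say about counting.

\begin{lemma}[Counting]\label{le:count}
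Let $s\ge t>0$ and $\Lambda\ge1$.
\begin{enumerate}
\item[\textnormal{(a)}] We have $\mu(\Omega_t)\le CsN(t,s)$. At most $C_\Lambda N(t,s)$
cubes of a grid meet $\Omega_t$ and satisfy $s/\Lambda\le\mu(Q)\le\Lambda s$.
\item[\textnormal{(b)}] If $z\in\Omega_t$ and $s'\ge s$, then an $s$-separated subset of
$U(z,s')$ has at most $Cs'/s$ points.
\item[\textnormal{(c)}] Condition~\eqref{G2} implies
\begin{equation}\label{eq:sqrt}
\mu(\Omega_t)\le t\exp\big(C\sqrt{\log t\,\log\log t}\,\big)
\quad\text{for large }t,
\end{equation}
and hence~\eqref{G1}. Conversely, \eqref{G2} holds if, for large~$t$, the set $\Omega_t$
lies in a ball whose measure obeys the bound in~\eqref{eq:sqrt}.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $Y$ be a maximal $s$-separated subset of~$\Omega_t$. The sets $U(y,Cs)$, $y\in Y$,
cover $\Omega_t$ and have measure at most~$Cs$. The cubes in question lie in the sets
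$U(y,C_\Lambda s)$, and they have bounded overlap by Theorem~\ref{th:HK}(b).

(b) The sets $U(y,cs)$ around the separated points are disjoint and lie in $U(z,Cs')$.
Compare their measures by Lemma~\ref{le:MS}(b).

(c) Put $m=\log t$. To get \eqref{eq:sqrt}, apply~(a) with $s=t^{1+\eta}$ and
$\eta=\sqrt{\log m/m}$. For the converse, (b) gives
\[
\log N(t,t^{1+\eta})\le C+\big(C\sqrt{m\log m}-\eta m\big)_+
\le C+\frac{C^2\log m}{4\eta}.\qedhere
\]
\end{proof}

Fix a grid~$\mathscr{D}$ and write $\ell_Q:=\log\mu(Q)$. A cube $Q$ is \emph{fine} if it is
a singleton or if $\CD\,\mu(Q)<h(x)$ for some $x\in Q$. In the second case, every point
of~$Q$ is close to~$x$. Thus the fine cubes containing a point~$y$ have measure at most
$\max\{C_h,1\}\,h(y)$. The maximal fine cubes are called \emph{cells}. They are pairwise
disjoint and cover $\{h>0\}$. For a cell~$I$ and $p(\cdot)\in\Ph$,
\begin{equation}\label{eq:osc}
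\operatorname*{osc}_I\frac1p\le\frac{2L}{\log(e+\mu(I))}.
\end{equation}
If a cube $Q$ is not strictly contained in a cell, then $\widehat Q$ is not fine, so
\begin{equation}\label{eq:hQ}
h\le\CD^2\,\mu(Q)\quad\text{on }Q.
\end{equation}

Let $\mathscr{L}$ be the family of cubes with $\mu(Q)\ge1$ that are not strictly contained
in a cell. By \eqref{eq:hQ} and bounded overlap, at most $Ce^{-j}\mu(\Omega_{Ce^j})$ of them
satisfy $j\le\ell_Q<j+1$. Consequently,
\begin{equation}\label{eq:sums}
\begin{aligned}
&\sum_{Q\in\mathscr{L}}\mu(Q)^{-\varepsilon}<\infty\ \text{ for all }\varepsilon>0
&&\text{under \eqref{G1}},\\
&\sum_{Q\in\mathscr{L}}\exp\big(-\ell_Q^{2/3}\big)<\infty
&&\text{under \eqref{G2}}.
\end{aligned}
\end{equation}

To each cube $Q\notin\mathscr{L}$ we assign a threshold $\varepsilon_Q\le1$. If $Q$ lies in
a cell $I$ with $\mu(I)\ge1$, put $\varepsilon_Q:=\mu(Q)\mu(I)^{-2}$. Otherwise
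$\mu(Q)<1$, and we put $\varepsilon_Q:=\mu(Q)$. By~\eqref{eq:hQ}, in both cases
$\varepsilon_Q\le C\mu(Q)\inf_Q(1+h)^{-2}$. Hence, under~\eqref{G1}, every sparse
family~$\mathcal{S}$ satisfies
\begin{equation}\label{eq:sparse}
\sum_{Q\in\mathcal{S}\setminus\mathscr{L}}\varepsilon_Q
\le C\int_\Omega(1+h)^{-2}\,d\mu<\infty.
\end{equation}

\section{Self-Improvement of the Muckenhoupt Condition}\label{sec:self}
In this section $r(\cdot)\in\Ph\cap\Aloc$. We write
\[
a:=1/r,\qquad a_Q:=\av{a}_Q,\qquad r_Q:=1/a_Q.
\]
Constants may depend on $r(\cdot)$, on~$h$, and on the space. We often use the identity
$e^{\lambda}(e^{-\lambda a_Q})^{r}=e^{\lambda(a-a_Q)r}$, valid where $r<\infty$. The first
lemma is a standard form of~\eqref{eq:Muck}; compare~\cite[Theorem~4.5.7]{DHHR11}
and~\cite{L26b}. Its proof uses only the Muckenhoupt condition on cubes.

\begin{lemma}[Normalized Muckenhoupt condition]\label{le:norm}
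There is $A\ge2$ such that, for all cubes $R\subseteq Q$ and all $\lambda$ between $0$
and~$\ell_Q$,
\begin{gather}
\int_Q\big(A^{-1}e^{-\lambda a_Q}\big)^{r}\,d\mu\le\mu(Q)\,e^{-\lambda},\label{eq:A1}\\
|\ell_Q|\,\av{|a-a_Q|}_Q\le4A,\label{eq:A2}\\
\mu(R)^{a_R}\le2A\,\mu(Q)^{a_Q}.\label{eq:A3}
\end{gather}
\end{lemma}
\begin{proof}
Let $\|\cdot\|_{r,Q}$ be the norm formed with the probability measure $\mu/\mu(Q)$ on~$Q$,
and put $g:=\ell_Q(a-a_Q)$. Then
\[
\|\one_Q\|_{r(\cdot)}=\mu(Q)^{a_Q}\|e^{g}\|_{r,Q},\qquad
\|\one_Q\|_{r'(\cdot)}=\mu(Q)^{1-a_Q}\|e^{-g}\|_{r',Q}.
\]
By Jensen's and H\"older's inequalities, $1\le\av{e^g}_Q\le2\|e^g\|_{r,Q}$, and likewise
$1\le2\|e^{-g}\|_{r',Q}$. The product of these two norms is bounded by the Muckenhoupt
condition. Thus $\frac12\le\|e^g\|_{r,Q}\le A-1$ for some~$A$.

This gives~\eqref{eq:A3}, since $\|\one_R\|_{r(\cdot)}\le\|\one_Q\|_{r(\cdot)}$. It gives
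\eqref{eq:A1}, since $e^{\lambda(a-a_Q)}\le1+e^g$. Finally,
$\av{|g|}_Q=2\av{g_+}_Q\le2\av{e^g}_Q\le4A$.
\end{proof}

Let $Q\notin\mathscr{L}$ and $\lambda=\log(\mu(Q)/\kappa)$, where
$\varepsilon_Q\le\kappa\le1$. By~\eqref{eq:osc} and the definition of~$\varepsilon_Q$,
\begin{equation}\label{eq:alt}
\text{either}\quad\ell_Q\le\lambda\le0,
\qquad\text{or}\quad\lambda>0\ \text{ and }\ \lambda\operatorname*{osc}_Qa\le4L.
\end{equation}
In both cases, with $c_0:=\min\{A^{-1},e^{-4L}\}$,
\begin{equation}\label{eq:easy}
\int_Q\big(c_0e^{-\lambda a_Q}\big)^r\,d\mu\le\kappa.
\end{equation}

For the cubes in~$\mathscr{L}$, we discretize the exponent. Let $\bar r:=r_I$ on each
cell~$I$, and $\bar r:=r$ outside the cells. Put $\bar a:=1/\bar r$, so that
$\av{\bar a}_Q=a_Q$ for $Q\in\mathscr{L}$.

\begin{lemma}[Discretization]\label{le:disc}
The exponent $\bar r(\cdot)$ satisfies the Muckenhoupt condition on cubes. For every cell
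$I$ with $\mu(I)\ge1$ and every $0\le s\le1$,
\begin{equation}\label{eq:cell}
\int_I(c_0s)^r\,d\mu\le\mu(I)\,s^{r_I}+\mu(I)^{-1}.
\end{equation}
\end{lemma}
\begin{proof}
We first recall why $(s/2)^{r_I}\le\av{s^r}_I$ for all $s>0$ and all cells~$I$;
see~\cite[Lemma~6.1]{DHHMS}. This is clear if $a_I=0$. Otherwise define $\lambda$ by
$e^{-\lambda a_I}=s/2$. Young's inequality gives $se^{-\lambda(1-a)}\le s^r+e^{-\lambda}$.
Averaging over~$I$ and using Jensen's inequality, we get
$2e^{-\lambda}\le\av{s^r}_I+e^{-\lambda}$, as required.

It follows that $\|\one_Q\|_{\bar r(\cdot)}\le2\|\one_Q\|_{r(\cdot)}$ for cubes not strictly
contained in a cell, and similarly for the conjugate exponents. On all other cubes
$\bar r$ is constant. This proves the first claim.

Inequality~\eqref{eq:cell} is trivial if $a_I=0$ or $s=0$. Otherwise let
$\lambda:=\min\{r_I\log(1/s),2\ell_I\}$. By~\eqref{eq:osc}, we have
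$c_0s\le c_0e^{-\lambda a_I}\le e^{-\lambda a}$ on~$I$. So the integral is at most
$\mu(I)e^{-\lambda}$.
\end{proof}
We enlarge $A$ so that Lemma~\ref{le:norm} holds for $\bar r(\cdot)$ as well. Next comes
the Coifman--Fefferman argument~\cite{CF74}, with the dependence on the constants that we
need.

\begin{lemma}[Reverse H\"older inequality on a subtree]\label{le:RH}
Let $\mathscr{T}$ be a family of subcubes of~$Q$ that contains $Q$ and the parent of each
of its other members. Let $w>0$ be integrable on~$Q$, and let $\Lambda\ge1$. Suppose that
$w\ge\av{w}_R/\Lambda$ on at least half of each $R\in\mathscr{T}$. Put
$w^*:=\sup_{R\in\mathscr{T}}\av{w}_R\one_R$. Then
\[
\av{w\,(w^*)^{\epsilon}}_Q\le C\Lambda\,\av{w}_Q^{1+\epsilon},
\qquad\text{where }\epsilon:=\frac1{8\Lambda\log(4\CD)}
\]
and $C$ is absolute.
\end{lemma}
\begin{proof}
Normalize $\av{w}_Q=1$. For $k\ge0$, the set $W_k:=\{w^*>(4\CD)^k\}$ is the disjoint union
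of the maximal cubes $R\in\mathscr{T}$ with $\av{w}_R>(4\CD)^k$. Such a cube satisfies
$\av{w}_R\le\CD(4\CD)^k$, and therefore $\mu(R\cap W_{k+1})\le\mu(R)/4$. So
$w\ge\av{w}_R/\Lambda$ on a subset of $R\setminus W_{k+1}$ of measure at least $\mu(R)/4$.
Summing over~$R$ gives
\[
\int_{W_{k+1}}w\,d\mu\le\Big(1-\frac1{4\Lambda}\Big)\int_{W_k}w\,d\mu.
\]
Since $(4\CD)^\epsilon=e^{1/(8\Lambda)}$, we conclude that
\[
\av{w\,(w^*)^\epsilon}_Q\le1+\sum_{k\ge0}e^{(k+1)/(8\Lambda)}e^{-k/(4\Lambda)}
\le C\Lambda.\qedhere
\]
\end{proof}

The next lemma is the key step. It extends \eqref{eq:A1} beyond $\lambda=\ell_Q$ on the
cells that are not much smaller than~$Q$.

\begin{lemma}[Heavy cells]\label{le:heavy}
There is $C_0\ge2$ with the following property. Let $P\ge1$, $0<\eta\le C_0^{-P}$, and
$Q\in\mathscr{L}$. Let $\mathscr{H}$ consist of the cells $I\subseteq Q$ with
$\mu(I)\ge\mu(Q)^{1-\eta}$ and $r_I\le P$. Then
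\[
\sum_{I\in\mathscr{H}}\mu(I)\big(C_0^{-1}e^{-\lambda a_Q}\big)^{r_I}
\le\mu(Q)\,e^{-\lambda}
\quad\text{for }0\le\lambda\le(1+\eta)\ell_Q.
\]
\end{lemma}
\begin{proof}
No constant in this proof depends on $P$, $\eta$, or~$Q$. We may assume that
$\ell:=\ell_Q>0$ and $\mathscr{H}\ne\varnothing$. Put
\[
\lambda_0:=(1-\eta)\ell\ge\ell/2,\qquad
\mathscr{T}:=\{R\in\mathscr{L}:R\subseteq Q,\ \ell_R\ge\lambda_0\}\supseteq\mathscr{H}.
\]
A cube of $\mathscr{T}$ is at most $C\eta\ell$ generations below~$Q$.
By~\eqref{eq:A2}, each generation changes the average of~$a$ by at most $C/\ell$. Thus
$|a_R-a_Q|\le C\eta$ for $R\in\mathscr{T}$. Define $q$ by $1/q:=\sup_{R\in\mathscr{T}}a_R$.
Then
\begin{equation}\label{eq:q}
1\le q\le r_I\le P\quad\text{and}\quad r_I\le(1+CP\eta)\,q
\qquad\text{for }I\in\mathscr{H}.
\end{equation}

Put $\tilde a:=\min\{\bar a,1/q\}$ and $w:=e^{q\lambda_0(\tilde a-a_Q)}$. For
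$R\in\mathscr{T}$, we claim that
\[
\big(A^{-1}e^{\lambda_0(\tilde a-a_R)}\big)^q
\le1+e^{\lambda_0}\big(A^{-1}e^{-\lambda_0a_R}\big)^{\bar r}.
\]
Where $\bar r\ge q$, this is the inequality $y^q\le1+y^{\bar r}$. Where $\bar r<q$, the
left-hand side equals $e^{\lambda_0}(A^{-1}e^{-\lambda_0a_R})^q$, and the base is at
most~$1$. Since $\lambda_0\le\ell_R$, inequality \eqref{eq:A1} for $\bar r(\cdot)$ now gives
\[
\av{w}_R\le2A^q\,e^{q\lambda_0(a_R-a_Q)}.
\]
On the other hand, \eqref{eq:A2} and Chebyshev's inequality give
$\bar a\ge a_R-8A/\lambda_0$ on at least half of~$R$. The same bound holds for $\tilde a$,
because $a_R\le1/q$. Hence Lemma~\ref{le:RH} applies with $\Lambda:=(2Ae^{8A})^q$, and also
$\av{w}_Q\le\Lambda$. The function $w$ is constant on each $I\in\mathscr{H}$, so
$w^*\ge w$ there. We obtain
\[
\sum_{I\in\mathscr{H}}\int_Iw^{1+\epsilon}\,d\mu\le C\Lambda^3\mu(Q),
\qquad\text{with }\epsilon\ge C^{-P}.
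\]

If $C_0$ is large enough, then \eqref{eq:q} and $\eta\le C_0^{-P}$ imply
\[
\lambda r_I\le\frac{1+\eta}{1-\eta}\,(1+CP\eta)\,q\lambda_0\le(1+\epsilon)\,q\lambda_0.
\]
So $e^{\lambda(a_I-a_Q)r_I}\le1+w^{1+\epsilon}$ on each $I\in\mathscr{H}$. Therefore, again
for large~$C_0$,
\[
e^\lambda\sum_{I\in\mathscr{H}}\mu(I)\big(e^{-\lambda a_Q}\big)^{r_I}
\le(1+C\Lambda^3)\,\mu(Q)\le C_0^{\,q}\,\mu(Q).
\]
Since $r_I\ge q$, the lemma follows.
\end{proof}

The remaining cells obey a bound that does not depend on the ambient cube.

\begin{lemma}[Light cells]\label{le:light}
Let $P\ge1$, $0<\eta\le C_0^{-P}$, and $C_1:=2AC_0\CD$. If a cell $I\subseteq Q$ satisfies
$r_I\le P$ and $1<\mu(I)<\mu(Q)^{1-\eta}$, then
\[
\mu(I)\big(C_1^{-1}\mu(Q)^{-a_Q}\big)^{r_I}\le\mu(I)^{-\eta^2}.
\]
\end{lemma}
\begin{proof}
Put $m:=\ell_I$. Let $R$ be the largest cube containing $I$ with $\ell_R\le m/(1-\eta)$.
Then $R\subseteq Q$ and $\ell_R-m\ge\eta m/(1-\eta)-\log\CD$. Apply Lemma~\ref{le:heavy}
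to~$R$ with $\lambda=(1+\eta)\ell_R$, and keep only the term~$I$. Taking logarithms, we get
\[
(1+\eta)(m-r_I\ell_Ra_R)\le-\eta(\ell_R-m)+r_I\log C_0.
\]
Hence $m-r_I\ell_Ra_R\le-\eta^2m+r_I\log(C_0\CD)$. It remains to use
$\mu(Q)^{-a_Q}\le2A\,\mu(R)^{-a_R}$, which is~\eqref{eq:A3}.
\end{proof}

For bounded exponents, the last two lemmas give a gain on every cube.

\begin{proposition}[Self-improvement for $r_+<\infty$]\label{prop:SI}
Assume \eqref{G1} and $r_+<\infty$. There is $\delta\in(0,1)$ such that, with
$\varepsilon_Q:=\mu(Q)^{-\delta}$ for $Q\in\mathscr{L}$,
\[
\big\langle e^{(1+\delta)\lambda(a-a_Q)r}\big\rangle_Q\le C
\]
for every cube $Q$ and every $\lambda=\log(\mu(Q)/\kappa)$ with $\varepsilon_Q\le\kappa\le1$.
\end{proposition}
\begin{proof}
Since $e^{\vartheta y}\le1+e^y$ for $0\le\vartheta\le1$, the assertion persists when
$\delta$ is decreased. So the two kinds of cubes can be treated separately.

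\paragraph*{Case 1: $Q\notin\mathscr{L}$.}
By~\eqref{eq:alt}, we may assume that $\ell_Q\le\lambda\le0$. Put
$s:=e^{-\lambda a_Q}\ge1$ and $w:=s^r$. For a cube $R\subseteq Q$, define
$\lambda'\in[\ell_R,0]$ by $e^{-\lambda'a_R}=\min\{s,\mu(R)^{-a_R}\}$. By~\eqref{eq:A3},
\[
e^{-\lambda'a_R}\le s\le2A\,e^{-\lambda'a_R}.
\]
Now \eqref{eq:A1} gives $\av{w}_R\le(2A^2)^{r_+}e^{-\lambda'}$, and \eqref{eq:A2} gives
$w\ge e^{-8Ar_+}e^{-\lambda'}$ on at least half of~$R$. Apply Lemma~\ref{le:RH} to the
family of all subcubes of~$Q$. Then $w^*\ge w$ almost everywhere, so
$\av{w^{1+\epsilon}}_Q\le Ce^{-(1+\epsilon)\lambda}$ with a fixed $\epsilon>0$. This is the
assertion with $\delta=\epsilon$.

\paragraph*{Case 2: $Q\in\mathscr{L}$.}
Take $P:=r_+$, $\eta:=C_0^{-P}$, $\gamma:=1/(3P)$, and $\delta\le\gamma\eta^2/6$. Here
$0\le(1+\delta)\lambda\le\lambda_1:=(1+3\delta)\ell_Q$. It therefore suffices to prove that
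$s:=e^{-\lambda_1a_Q}$ satisfies
\begin{equation}\label{eq:goal}
\int_Qs^r\,d\mu\le C\mu(Q)^{-3\delta}.
\end{equation}

On the cells $I\subseteq Q$ with $\mu(I)>\mu(Q)^\gamma$, we use~\eqref{eq:cell}. By
Lemma~\ref{le:heavy}, the terms $\mu(I)s^{r_I}$ with $\mu(I)\ge\mu(Q)^{1-\eta}$ add up to
at most $C\mu(Q)^{-3\delta}$. By Lemma~\ref{le:light} and~\eqref{eq:sums}, the other terms
$\mu(I)s^{r_I}$ and the errors $\mu(I)^{-1}$ add up to at most
\[
C\sum_{\mu(I)>\mu(Q)^\gamma}\mu(I)^{-\eta^2}\le C\mu(Q)^{-\gamma\eta^2/2}.
\]
On the rest of~$Q$ we have $h\le C\mu(Q)^\gamma$, by~\eqref{eq:hQ}. By~\eqref{G1}, this set
has measure at most $C\mu(Q)^{2\gamma}$. Moreover, $s^r\le s\le\mu(Q)^{-3\gamma}$. This
proves~\eqref{eq:goal}.
\end{proof}

\section{Sufficiency of the Geometric Conditions}\label{sec:suff}
We keep the notation of Section~\ref{sec:self}. The packing condition~\eqref{G2} enters
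through the following estimate.

\begin{proposition}[Upper estimate]\label{prop:upper}
Let $r(\cdot)\in\Ph\cap\Aloc$. Assume either \eqref{G1} and $r_+<\infty$, or~\eqref{G2}.
For every finite sparse family $\mathcal{S}$ and all $\kappa_Q\ge0$ with
$\sum_{Q\in\mathcal{S}}\kappa_Q\le1$,
\[
\bigg\|\max_{Q\in\mathcal{S}}\Big(\frac{\kappa_Q}{\mu(Q)}\Big)^{a_Q}\one_Q\bigg\|_{r(\cdot)}
\le C,
\]
where $C$ is independent of $\mathcal{S}$ and of the numbers~$\kappa_Q$.
\end{proposition}
\begin{proof}
For $Q\in\mathscr{L}$, take $\varepsilon_Q:=\mu(Q)^{-\delta}$ under the first assumption
and $\varepsilon_Q:=\exp(-\ell_Q^{2/3})$ under the second. Replace every $\kappa_Q$ by
$\max\{\kappa_Q,\varepsilon_Q\}$. This increases the function to be estimated. We still
have $\kappa_Q\le1$, and $\sum_Q\kappa_Q\le C$ by \eqref{eq:sums} and~\eqref{eq:sparse}.
Write $s_Q:=(\kappa_Q/\mu(Q))^{a_Q}$. Under the first assumption,
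Proposition~\ref{prop:SI} gives $\int_Qs_Q^r\,d\mu\le C\kappa_Q$, and we are done.

Now assume~\eqref{G2}. The cubes outside $\mathscr{L}$ are handled by~\eqref{eq:easy}, so
let $\mathcal{S}\subseteq\mathscr{L}$. Then $\max_Qs_Q\one_Q$ is at most~$1$ and is
constant on each cell. Fix a large constant~$T$. The complement of the union of the cells
with $\mu(I)\ge T$ has finite measure, so it contributes a bounded amount to the modular.
By \eqref{eq:cell} and~\eqref{eq:sums}, it remains to show that
\begin{equation}\label{eq:Phi}
\sum_{\mu(I)\ge T}\ \max_{I\subseteq Q\in\mathcal{S}}\Phi(I,Q)\le C,
\qquad\text{where }\Phi(I,Q):=\mu(I)(cs_Q)^{r_I},
\end{equation}
for some $c>0$. Cells with $r_I=\infty$ contribute nothing and are omitted. Choose
\[
b:=\frac1{16\log C_0},\qquad J:=8K+24,\qquad
c:=\min\bigg\{\frac1{C_1},\frac{e^{-J/b}}{2A^2}\bigg\}.
\]
For a pair $(I,Q)$, write
\[
m:=\ell_I,\qquad\ell:=\ell_Q,\qquad D:=\ell-m,\qquad
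\nu:=\log(1/\kappa_Q)\in[0,\ell^{2/3}],
\]
so that $s_Q=e^{-(\ell+\nu)a_Q}$. Let $j:=\lceil m+2\log\CD\rceil$. Then
$I\subseteq\Omega_{e^j}$ by~\eqref{eq:hQ}. We also use the weights
\[
\pi_Q(I):=\mu(I)\big(A^{-1}\mu(Q)^{-a_Q}\big)^{r_I}.
\]
By \eqref{eq:A1} for $\bar r(\cdot)$, they satisfy $\sum_{I\subseteq Q}\pi_Q(I)\le1$. We
split the pairs into three groups.

\paragraph*{Case 1: $r_I\le b\log m$.}
If $m<(1-m^{-1/8})\ell$, apply Lemma~\ref{le:light} with $P=b\log m$ and $\eta=m^{-1/8}$.
It gives $\Phi(I,Q)\le\exp(-m^{3/4})$. This bound is independent of~$Q$ and summable
over~$I$, by~\eqref{eq:sums}.

Otherwise $m\ge(1-\ell^{-1/16})\ell$, because $T$ is large. Then $I$ belongs to the family
$\mathscr{H}$ of Lemma~\ref{le:heavy} with $P=b\log\ell$ and
$\eta=C_0^{-P}=\ell^{-1/16}$. Since $\nu\le\eta\ell$, that lemma applies with
$\lambda=\ell+\nu$. For each~$Q$, these terms add up to at most~$\kappa_Q$.

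\paragraph*{Case 2: $r_I>b\log m$ and $\ell>2m$.}
By the choice of~$c$, we have $(2A^2c)^{r_I}\le m^{-J}$. Let $R$ be the largest cube
containing~$I$ with $\ell_R\le2m$. By~\eqref{eq:A3}, $s_Q\le2A\,\mu(R)^{-a_R}$. Therefore
\[
\Phi(I,Q)\le m^{-J}\pi_R(I),
\]
a bound independent of~$Q$. The cube $R$ meets $\Omega_{e^j}$ and satisfies
$|\ell_R-2j|\le C$. By Lemma~\ref{le:count}(a) and \eqref{G2} with $\eta=1$, there are at
most $Cj^K$ such cubes for each~$j$. The total contribution is at most
$C\sum_jj^{K-J}<\infty$.

\paragraph*{Case 3: $r_I>b\log m$ and $\ell\le2m$.}
The inequality $\pi_Q(I)\le1$ means that $r_I\ell a_Q\ge m-r_I\log A$. Since $\nu\le\ell$,
it follows that
\[
\Phi(I,Q)=\pi_Q(I)(cA)^{r_I}e^{-\nu r_Ia_Q}
\le\pi_Q(I)(cA^2)^{r_I}e^{-\nu m/\ell}
\le\pi_Q(I)\,m^{-J}e^{-\nu m/\ell}.
\]
If $\nu D/\ell\le J\log m$, then the right-hand side is at most $\pi_Q(I)\kappa_Q$. These
terms add up to at most $\sum_Q\kappa_Q$.

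Suppose instead that $\nu D/\ell>J\log m$. Then $D>\ell^{1/3}$ and
$e^{-\nu m/\ell}\le m^{-Jm/D}$. Put $i:=\lfloor\ell\rfloor$. As $T$ is large, we have
$j<i\le2j$, $D\le2(i-j)$, and $m\ge j/2\ge\sqrt j$. Hence
\[
\Phi(I,Q)\le\pi_Q(I)\,j^{-\frac J8\cdot\frac j{i-j}}.
\]
Apply Lemma~\ref{le:count}(a) and \eqref{G2} with $t=e^j$ and $\eta=(i-j)/j$. For given $i$
and~$j$, they show that at most $Cj^{Kj/(i-j)}$ cubes $Q$ occur. Since $K-J/8=-3$, the
total contribution is at most
\[
C\sum_j\ \sum_{j<i\le2j}j^{-3j/(i-j)}\le C\sum_jj^{-2}<\infty.
\]
This proves~\eqref{eq:Phi}.
\end{proof}

\begin{theorem}[Strong type]\label{th:strong}
Let $p(\cdot)\in\Ph\cap\Aloc$ with $p_->1$. Assume either \eqref{G1} and $p_+<\infty$,
or~\eqref{G2}. Then $M$ is bounded on~$L^{p(\cdot)}$.
\end{theorem}
\begin{proof}
In both cases \eqref{G1} holds, and $p'(\cdot)$ is bounded. Let $\delta$ and
$\varepsilon_Q$ be given by Proposition~\ref{prop:SI} for $r(\cdot)=p'(\cdot)$. Write
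$a:=1/p$, so that $1/p'-\av{1/p'}_Q=a_Q-a$. Since $p_->1$, we can fix $\sigma>1$ such that
\[
0<\frac1{1-\sigma a}\le(1+\delta)p'\quad\text{almost everywhere}.
\]

Let $f\ge0$ and $\|f\|_{p(\cdot)}\le1$. Put $\varphi:=f^p$. Then
$\int\varphi\,d\mu\le1$ and $f\le\varphi^a$ almost everywhere. For a cube~$Q$, set
\[
\kappa_Q:=\max\big\{\mu(Q)\av{\varphi^{1/\sigma}}_Q^\sigma,\ \varepsilon_Q\big\}\le1,
\qquad\lambda:=\log(\mu(Q)/\kappa_Q).
\]
Young's inequality with the exponents $1/(\sigma a)$ and $1/(1-\sigma a)$ gives
\[
e^{\lambda a_Q}f\le(e^\lambda\varphi)^a\,e^{\lambda(a_Q-a)}
\le(e^\lambda\varphi)^{1/\sigma}+1+e^{(1+\delta)\lambda(a_Q-a)p'}.
\]
Average over~$Q$. The first term on the right contributes at most~$1$, and the last is
controlled by Proposition~\ref{prop:SI}. Thus
\begin{equation}\label{eq:avg}
\av{f}_Q\le C\big(\kappa_Q/\mu(Q)\big)^{a_Q}.
\end{equation}

Let $\mathscr{D}_0\subseteq\mathscr{D}$ be finite. Select its maximal cubes. Inside each
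selected cube, select the maximal cubes of $\mathscr{D}_0$ on which the average of~$f$ is
more than twice as large, and iterate. The resulting family $\mathcal{S}$ is sparse, and
\[
\max_{Q\in\mathscr{D}_0}\av{f}_Q\one_Q\le2\max_{Q\in\mathcal{S}}\av{f}_Q\one_Q.
\]
By sparseness and the boundedness of $M^{\mathscr{D}}$ on~$L^\sigma$,
\[
\sum_{Q\in\mathcal{S}}\kappa_Q
\le2\int_\Omega\big(M^{\mathscr{D}}\varphi^{1/\sigma}\big)^\sigma d\mu
+\sum_{Q\in\mathcal{S}}\varepsilon_Q\le C.
\]
Apply Proposition~\ref{prop:upper} to $r(\cdot)=p(\cdot)$ and the numbers $\kappa_Q/C$.
Together with~\eqref{eq:avg}, it bounds the norm of
$\max_{Q\in\mathscr{D}_0}\av{f}_Q\one_Q$ uniformly in~$\mathscr{D}_0$. The Fatou property
and Theorem~\ref{th:HK} finish the proof.
\end{proof}

\begin{theorem}[Weak type]\label{th:weak}
If \eqref{G2} holds, then $M$ is of weak type on $L^{p(\cdot)}$ for every
$p(\cdot)\in\Ph\cap\Aloc$.
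\end{theorem}
\begin{proof}
Let $\mathcal{Q}$ be a finite family of disjoint cubes in one grid. Regard it as a measure
space in which $Q$ has mass~$\mu(Q)$. Let $X$ and $X'$ be the variable Lebesgue spaces on
$\mathcal{Q}$ with the conjugate exponents $1/\av{1/p}_Q$ and $1/\av{1/p'}_Q$.
Proposition~\ref{prop:upper}, applied to $p(\cdot)$ and to $p'(\cdot)$, gives
\[
\Big\|\sum_Qs_Q\one_Q\Big\|_{p(\cdot)}\le C\|(s_Q)\|_X,\qquad
\Big\|\sum_Qt_Q\one_Q\Big\|_{p'(\cdot)}\le C\|(t_Q)\|_{X'}.
\]
For $f\ge0$, the second inequality and H\"older's inequality yield
\[
\sum_Q\av{f}_Q\,|t_Q|\,\mu(Q)\le C\|f\|_{p(\cdot)}\|(t_Q)\|_{X'}.
\]
Hence $\|(\av{f}_Q)\|_X\le C\|f\|_{p(\cdot)}$. The first inequality now gives
\[
\Big\|\sum_Q\av{f}_Q\one_Q\Big\|_{p(\cdot)}\le C\|f\|_{p(\cdot)}.
\]
The set $\{M^{\mathscr{D}}f>\tau\}$ is an increasing union of finite disjoint unions of
cubes with $\av{f}_Q>\tau$. So the weak-type inequality follows from the Fatou property and
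Theorem~\ref{th:HK}.
\end{proof}

\section{Necessity of the Geometric Conditions}\label{sec:nec}
The counterexamples are assembled from exponents that depend only on the measure distance
to one point. In the next lemma,\[
v(x):=\log\max\{e^m,\Delta(x,z)\}.
\]

\begin{lemma}[One center]\label{le:one}
Let $m\ge1$, $z\in\Omega_{e^m}$, and $0<\theta\le\frac12$. Let $g:[m,\infty)\to(0,1)$ be
nonincreasing, with $u^{1-\theta}g(u)$ nondecreasing. Put $a:=g\circ v$ and $p:=1/a$. The
following hold, with constants depending only on the space and on~$C_h$:
\begin{enumerate}
\item[\textnormal{(a)}] $|a(x)-a(y)|\le C\Delta(x,y)^\beta$, and $p(\cdot)\in\Ph$ with
$L=C$;
\item[\textnormal{(b)}] $\int_{U(z,e^\tau)}e^{-\tau g(\tau)p}\,d\mu\le C/\theta$ for
$\tau\ge m$;
\item[\textnormal{(c)}]
$\|\one_{U(y,e^\tau)}\|_{p(\cdot)}\le C\theta^{-g(m)}e^{\tau a(y)}$ whenever $\tau\ge1$ and
$\mu(\{y\})\le e^\tau$.
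\end{enumerate}
\end{lemma}
\begin{proof}
Since $\Delta^\beta$ is a metric and $ug(u)$ is nondecreasing,
\begin{equation}\label{eq:Lip}
\big|e^{\beta v(x)}-e^{\beta v(y)}\big|\le\Delta(x,y)^\beta,\qquad
|a(x)-a(y)|\le\frac{|v(x)-v(y)|}{\max\{v(x),v(y)\}}.
\end{equation}

(a) The first claim follows from~\eqref{eq:Lip}. For any $w\ne z$, either $z$ is close
to~$w$ or $V(w,z)\ge h(w)$. Thus $h\le Ce^v$ everywhere. If $y$ is close to~$x$, then
\[
\Delta(x,y)\le Ch(x)\le C\min\{e^{v(x)},e^{v(y)}\}.
\]
By~\eqref{eq:Lip}, we get $|v(x)-v(y)|\le C$, and then $|a(x)-a(y)|\le C/\log(e+h(x))$.

(b) Let $j$ run over the values $m,m+1,\dots$ that do not exceed~$\tau$. The shell
$\{j\le v<j+1\}$ has measure at most~$Ce^j$. On this shell,
\[
\tau g(\tau)\,p\ge\frac{\tau g(\tau)}{g(j)}\ge j\Big(\frac\tau j\Big)^\theta
\ge j+\frac\theta2\min\{j,\tau-j\}.
\]
Summing over~$j$ gives~(b).

(c) Put $G:=U(y,e^\tau)$, and let $C'$ be a large constant. If $v(y)\ge\tau+C'$, then
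\eqref{eq:Lip} gives $a\le a(y)+1/\tau$ on~$G$. Since $\mu(G)\le Ce^\tau$, the claim
follows from~\eqref{eq:elem}. Otherwise $G\subseteq U(z,e^{\tau'})$ with
$\tau'=\tau+C\ge v(y)$. Then $g(\tau')\le a(y)$, and the claim follows from (b)
and~\eqref{eq:elem}.
\end{proof}

\begin{theorem}[Counterexamples]\label{th:nec}
\leavevmode
\begin{enumerate}
\item[\textnormal{(a)}] Suppose that \eqref{G1} fails, and let $1<p_0<\infty$. There is a
continuous exponent $p(\cdot)\in\Ph\cap\Aloc$, uniformly as close to $p_0$ as we wish, for
which $M$ is not of weak type.
\item[\textnormal{(b)}] Suppose that \eqref{G2} fails. There is a continuous exponent
$p(\cdot)\in\Ph\cap\Aloc$ with $2\le p(x)<\infty$ everywhere, such that $M$ is of weak type
neither on $L^{p(\cdot)}$ nor on~$L^{p'(\cdot)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix $x_0\in\Omega$. We treat (a) and~(b) together. All constants are independent of the
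index~$k$ used below.

\paragraph*{Step 1: separated configurations.}
Let $\ell\ge m$ and $h(x_0)\le e^m$, and suppose that $N(e^m,e^\ell)>Cn^3$ with $C$ large.
Then there is a set $Z\subseteq\Omega_{e^m}\setminus\{x_0\}$ of $n$ points such that
\begin{equation}\label{eq:sep}
\Delta(z,z')\ge n^2e^\ell\quad\text{for distinct }z,z'\in Z\cup\{x_0\}.
\end{equation}
Indeed, otherwise a greedy selection starting from $x_0$ would cover $\Omega_{e^m}$ by at
most $n$ sets $U(z,n^2e^\ell)$. This contradicts Lemma~\ref{le:count}(b).

We now choose, for each $k\ge1$, parameters $m_k$, $\eta_k$, $n_k$, $\theta_k$,
and~$\alpha_k$, and put $\ell_k:=(1+\eta_k)m_k$.

In case~(a), there is $\varepsilon\in(0,1)$ such that
$\mu(\Omega_{e^m})>e^{(1+\varepsilon)m}$ for arbitrarily large~$m$. Let $m_k$ be such a
number, and put
\[
\eta_k:=m_k^{-1/2},\qquad n_k:=\lceil e^{\varepsilon m_k/4}\rceil,\qquad
\theta_k:=\varepsilon/32,\qquad\alpha_k:=1/p_0.
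\]
By Lemma~\ref{le:count}(a), we have $N(e^{m_k},e^{\ell_k})\ge ce^{\varepsilon m_k-\sqrt{m_k}}$.

In case~(b), there are arbitrarily large $m_k$ and numbers $\eta_k\in(0,1]$ such that
$N(e^{m_k},e^{\ell_k})>m_k^{4k/\eta_k}$. Put
\[
n_k:=\lceil m_k^{k/\eta_k}\rceil,\qquad\theta_k:=1/m_k,\qquad\alpha_k:=1/\log m_k.
\]

In both cases, if all $m_k$ are large, we obtain sets $Z_k$ as in~\eqref{eq:sep} with
$n_k$ large. Moreover,
\begin{equation}\label{eq:par}
\theta_k^{-2\alpha_k}\le C
\qquad\text{and}\qquad
\alpha_k\eta_k\Big(\frac{\log n_k}2-2\theta_km_k\Big)\to\infty.
\end{equation}
Indeed, the last expression is at least $\varepsilon\sqrt{m_k}/(16p_0)$ in case~(a), and at
least $k/2-2$ in case~(b).

We make these choices inductively. Once $Z_k$ is fixed, take $u_k$ with
$Z_k\subseteq U(x_0,e^{u_k/2})$; then $u_k>2\ell_k$. Next, take $m_{k+1}$ so large that
\begin{equation}\label{eq:lac}
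m_{k+1}\alpha_{k+1}\ge u_k
\qquad\text{and}\qquad
\alpha_k(u_k/m_{k+1})^{1/2}\le\alpha_{k+1}\le\alpha_k.
\end{equation}

\paragraph*{Step 2: the exponent.}
Let $m_0:=\log\max\{e,h(x_0)\}$. Define $g_0:=\alpha_1$ on $[m_0,u_1]$ and
\[
g_0(u):=\max\{\alpha_k(u_k/u)^{1/2},\alpha_{k+1}\}\quad\text{on }[u_k,u_{k+1}].
\]
By~\eqref{eq:lac}, $g_0=\alpha_k$ on $[m_k,u_k]$. Lemma~\ref{le:one} applies to $g_0$ with
center $x_0$ and $\theta=\frac12$. Call the resulting functions $v_0$ and
$a_0=g_0\circ v_0$.

For $z\in Z_k$, let $a_z$ be the function of Lemma~\ref{le:one} with center~$z$,
$\theta=\theta_k$, and profile
\[
g_k(u):=\alpha_k\max\{1,\ell_k/u\}^{1-\theta_k},\qquad u\ge m_k.
\]
Then $\alpha_k\le a_z\le(1+\eta_k)\alpha_k$, and $a_z=\alpha_k$ outside
$U(z,e^{\ell_k})$. Put
\[
\frac1{p}=a:=a_0+\sum_k\sum_{z\in Z_k}(a_z-\alpha_k),\qquad
S_k:=\bigcup_{z\in Z_k}U(z,e^{\ell_k}).
\]
By~\eqref{eq:sep}, for any fixed~$C$ and large~$m_1$, the sets $U(z,Ce^{\ell_k})$ with
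$z\in Z_k$ are disjoint and lie in $\{m_k\le v_0<u_k\}$. The latter regions are disjoint
for different~$k$. Therefore
\begin{equation}\label{eq:loc}
a=a_z\quad\text{on }U(z,Ce^{\ell_k}),\qquad\text{and}\qquad a\ge a_0\quad\text{on }\Omega.
\end{equation}
For large~$m_1$, the exponent has the range stated in the theorem. At most two terms of the
double sum contribute to a difference $a(x)-a(y)$. So Lemma~\ref{le:one}(a) gives
$p(\cdot)\in\Ph$ and $|a(x)-a(y)|\le C\Delta(x,y)^\beta$.

\paragraph*{Step 3: the Muckenhoupt condition.}
If $\mu(B)<1$, then $\operatorname{osc}_Ba\le C\mu(B)^\beta$, and \eqref{eq:elem} gives the
bound in~\eqref{eq:Muck}. If $\mu(B)\ge1$, then
$\|\one_B\|_{p'(\cdot)}\le\mu(B)^{1-\inf_Ba}$, and $B\subseteq U(y,C\mu(B))$ for every
$y\in B$. It therefore suffices to prove that
\begin{equation}\label{eq:M}
\|\one_G\|_{p(\cdot)}\le Ce^{\tau a(y)}
\quad\text{for }G=U(y,e^\tau),\quad\tau\ge1,\quad\mu(\{y\})\le e^\tau.
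\end{equation}

The part of $G$ outside $\bigcup_kS_k$ is handled by Lemma~\ref{le:one}(c) for~$a_0$. Let
$k$ be the largest index such that $G$ meets~$S_k$, if there is one. If $\tau<\ell_k$, then
$a=a_z$ on~$G$ for a single $z\in Z_k$, by~\eqref{eq:loc}. In this case \eqref{eq:M} follows
from Lemma~\ref{le:one}(c) and~\eqref{eq:par}.

Let $\tau\ge\ell_k$, and put $\tau_*:=\min\{\tau,u_k\}$. If $G$ meets two of the sets
$U(z,e^{\ell_k})$ with $z\in Z_k$, then $n_k^2e^{\ell_k}\le Ce^{\tau_*}$. So in any case it
meets at most $Ce^{(\tau_*-\ell_k)/2}$ of them. On each of these sets
$\alpha_kp\ge\frac12$, and Lemma~\ref{le:one}(b) with $\tau=\ell_k$ gives
\[
\int_{U(z,e^{\ell_k})}e^{-\tau_*\alpha_kp}\,d\mu
\le e^{-(\tau_*-\ell_k)/2}\,\frac{C}{\theta_k}.
\]
By \eqref{eq:elem} and~\eqref{eq:par}, we conclude that
$\|\one_{G\cap S_k}\|_{p(\cdot)}\le Ce^{\tau_*\alpha_k}$. The sets $S_j$ with $j<k$ lie in
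$U(x_0,e^{u_{k-1}})$. By~\eqref{eq:lac}, the indicator of their union has norm at most
$Ce^{u_{k-1}}\le Ce^{\tau_*\alpha_k}$.

It remains to check that $\tau_*\alpha_k\le\tau a(y)+C$. If $v_0(y)\le u_k$, then
$a(y)\ge\alpha_k$, and this is clear. Otherwise $v_0(y)\le\tau+C$, because $G$ meets
$S_k\subseteq U(x_0,Ce^{u_k/2})$. Since $ug_0(u)$ is nondecreasing,
\[
\tau_*\alpha_k\le u_kg_0(u_k)\le v_0(y)\,a_0(y)\le\tau a(y)+C.
\]
This proves~\eqref{eq:M}.

\paragraph*{Step 4: failure of the weak type.}
We drop the index~$k$. By Lemma~\ref{le:MS}, each $z\in Z$ is the center of a ball
$B_z\supseteq U(z,e^\ell)$ such that $\mu(B_z)\approx e^\ell$ and
$\mu(U(z,e^\ell))\le\mu(B_z)/2$. These balls are disjoint. Put
\[
E:=\bigcup_{z\in Z}\big(B_z\setminus U(z,e^\ell)\big),\qquad
F:=\bigcup_{z\in Z}U(z,e^m).
\]
Then $\mu(E)\approx ne^\ell$ and $\mu(F)\approx ne^m$. By~\eqref{eq:loc}, we have
$a=\alpha$ on~$E$ and $a=\alpha^*:=\alpha(1+\eta)^{1-\theta}$ on~$F$. Also,
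$M\one_E\ge\frac12$ on~$F$, and $M\one_F\ge ce^{m-\ell}$ on~$E$. Hence the weak-type
constants of~$M$ on $L^{p(\cdot)}$ and on $L^{p'(\cdot)}$ are bounded below by constant
multiples of
\[
\frac{\|\one_F\|_{p(\cdot)}}{\|\one_E\|_{p(\cdot)}}
\qquad\text{and}\qquad
e^{m-\ell}\,\frac{\|\one_E\|_{p'(\cdot)}}{\|\one_F\|_{p'(\cdot)}},
\]
respectively. Both quantities are comparable to
$\Gamma:=(ne^m)^{\alpha^*}/(ne^\ell)^\alpha$. We have
$(1+\eta)^{1-\theta}\ge1+\eta-2\theta\eta$ and $\theta\le\frac14$, so
\[
\log\Gamma\ge\alpha\eta\big(\log n-2\theta(\log n+m)\big)
\ge\alpha\eta\Big(\frac{\log n}2-2\theta m\Big).
\]
By~\eqref{eq:par}, this tends to infinity with~$k$.
\end{proof}

Theorems~\ref{th:strong}, \ref{th:weak}, and~\ref{th:nec} together prove
Theorem~\ref{th:main}. For the implication from (iii) to~\eqref{G2}, use the exponent
$p'(\cdot)\le2$ of Theorem~\ref{th:nec}(b).

\section{The Classification Theorems and Examples}\label{sec:ex}
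\begin{proof}[Proof of Theorem~\ref{th:spaces}]
Take $h(x):=\mu(\{x\})$. No ball containing~$x$ has measure less than $h(x)$. Thus $h$ is a
scale function, and $\Ph$ contains every exponent. Now apply Theorem~\ref{th:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Rn}]
Let $h(x)$ be the volume of a ball of diameter $\phi(|x|)$. Then $y$ is close to~$x$ exactly
when $|x-y|<\phi(|x|)$, and in that case $|y|\ge|x|/2$. So $h$ is a scale function, and
$\Ph$ is the class defined by~\eqref{eq:slow}.

If $\phi$ is bounded, then $\Omega_t=\mathbb{R}^n$ for large~$t$, and all the conditions in
question fail. Otherwise $\Omega_t$ is a ball centered at the origin, and $h(x)$ is
comparable to $\phi(|x|)^n$. Testing with $t=h(x)$ shows that \eqref{G1} implies
$|x|\le C_\varepsilon\,\phi(|x|)^{1+\varepsilon}$ for large~$|x|$ and every
$\varepsilon>0$. Conversely, these bounds control the radius of~$\Omega_t$ and
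give~\eqref{G1}. This proves~(a).

By Lemma~\ref{le:count}(c), condition~\eqref{G2} is here equivalent to~\eqref{eq:sqrt}. In
the same way as above, \eqref{eq:sqrt} is equivalent to the lower bound on~$\phi$ in~(b).
\end{proof}

In the space of~\cite[Section~8]{S}, the set $\{x:\mu(\{x\})\le t\}$ is a ball of measure
at most~$2t$ for $t\ge1$. So \eqref{G2} holds, and the result proved there extends to
$p_+=\infty$. The following family realizes all three cases of the classification.

\begin{example}\label{ex:b}
For $b\ge1$, let
\[
\Omega:=\{x_n:n\ge2\}\subseteq\mathbb{R},\qquad x_n:=\exp\big((\log n)^b\big),\qquad
\mu(\{x_n\}):=x_{n+1}-x_n,
\]
with the Euclidean distance. This is an unbounded space of homogeneous type, and the
following hold.
\begin{enumerate}
\item[\textnormal{(i)}] If $b=1$, the Muckenhoupt condition is insufficient even for
exponents arbitrarily close to a constant.
\item[\textnormal{(ii)}] If $1<b<2$, it suffices for all exponents with
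$1<p_-\le p_+<\infty$, but not for all exponents with $p_->1$.
\item[\textnormal{(iii)}] If $b\ge2$, it suffices for all exponents with $p_->1$.
\end{enumerate}
\end{example}
\begin{proof}
Consecutive gaps are comparable, so $\mu(B(x_n,R))\approx\max\{R,x_{n+1}-x_n\}$. Hence
$\mu$ is doubling. If $b=1$, then $\mu(\Omega_1)=\infty$, and Theorem~\ref{th:nec}(a)
applies.

Let $b>1$. Then $x_{n+1}-x_n\approx x_n(\log n)^{b-1}/n$. For large~$t$, the set $\Omega_t$
is an initial segment of the sequence, hence a ball, and
\[
\log\frac{\mu(\Omega_t)}t\sim(\log t)^{1/b}\quad\text{as }t\to\infty.
\]
Thus \eqref{G1} holds. By Lemma~\ref{le:count}(c), condition~\eqref{G2} holds if and only
if $b\ge2$. Theorem~\ref{th:spaces} completes the proof.
\end{proof}

\end{document}
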